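\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\newtheorem*{notation}{Notation}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}

\begin{document}

\title[Smoothings of weak Fano $n$-folds]{Smoothings of weak Fano $n$-folds
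with only isolated complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weak Fano $n$-fold with isolated complete intersection
singularities has a smoothing if the Seshadri constant of $-K_X$ exceeds $n-3$
at each singular point. For $n\ge4$ the value $n-3$ is also allowed, unless
$(-K_X)^n=2(n-3)^n$. It follows that a Fano $n$-fold with such singularities has
a smoothing if $-K_X\sim rH$, where $r\ge n-3$ and $|H|$ is base point free.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $X$ is a complex projective variety of dimension $n\ge3$ whose
singular points are isolated and local complete intersections. Thus $X$ is
normal and Gorenstein.

\begin{definition}
Suppose that the singularities of $X$ are canonical. Then $X$ is a \emph{weak
Fano $n$-fold} if $-K_X$ is nef and big, and a \emph{Fano $n$-fold} if $-K_X$ is
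ample.
\end{definition}

\begin{definition}
A \emph{smoothing} of $X$ is a flat proper family $\fX\to(\varDelta,0)$ over the
germ of a disk such that $\fX_0\simeq X$ and all other fibers are smooth.
\end{definition}

Minagawa \cite{Mi} posed the following problem for terminal 3-folds. We study it
in every dimension.

\begin{problem}
Which weak Fano $n$-folds have a smoothing?
\end{problem}

Namikawa \cite{Na} proved that terminal Fano 3-folds have smoothings. By
Namikawa and Takagi, so do terminal weak Fano 3-folds whose anticanonical
morphism is small \cite[Theorem 0.3]{Mi}. Minagawa \cite{Mi} proved the same for
$\Q$-factorial terminal weak Fano 3-folds. The study of higher dimensions was
begun by Friedman and Laza \cite{FL}, and their result was improved as follows.
(See \cite{Im} for singularities which need not be complete intersections.)

\begin{theorem}[Tenie {\cite[Theorem 3.7]{Te}}]\label{tenie}
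Assume that $-K_X$ is ample and that $X$ has Du Bois singularities. Then $X$
deforms to a variety with only $1$-rational singularities. If every singular
point of $X$ is a hypersurface singularity which is not $1$-rational, then $X$
has a smoothing.
\end{theorem}

A $1$-rational 3-fold point is smooth. For $n\ge4$, however, the ordinary double
point is $1$-rational, and so is every $ADE$ singularity. Hence
Theorem~\ref{tenie} does not smooth even one node on a Fano 4-fold. We shall see
that such points can be smoothed when $-K_X$ is positive enough at them. The
amount of positivity we need is bounded in terms of $n$ alone.

\begin{definition}
Let $L$ be a Cartier divisor on $X$ and $p\in X$.
\begin{enumerate}
\item If $L$ is nef, its \emph{Seshadri constant} is
$\varepsilon(L;p)=\inf_C (L\cdot C)/\mult_pC$, where $C$ runs over the curves
through $p$.
\item Let $t\ge0$ be rational. We call $L$ \emph{$t$-positive at $p$} if there
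are an ample $\Q$-divisor $A$ and an integer $m>0$, with $mA$ Cartier, such that
the common zero locus of the sections in
\[
H^0\bigl(X,\fm_p^{\lceil mt\rceil}\cdot\cO_X(m(L-A))\bigr)
\]
has dimension at most $1$ in a neighborhood of $p$.
\end{enumerate}
\end{definition}

On a weak Fano $n$-fold, $-K_X$ is $t$-positive at $p$ whenever
$t<\varepsilon(-K_X;p)$ (Lemma~\ref{sesh}). Unlike a bound on the Seshadri
constant, $t$-positivity allows finitely many curves of small degree through
$p$. It is a variant of a lower bound for one of the successive minima of Ambro
and Ito \cite{AI}.

\begin{definition}\label{lambda}
Let $p\in\Sing(X)$. Write $\cO_{X,p}=P/(f_1,\dots,f_c)$, where $(P,\fn)$ is the
local ring of a smooth $(n+c)$-fold at a point and $f_a$ has order $e_a\ge2$. We
define $\lambda(p)$ as the minimum, over all such presentations, of
\[
n-\sum_{a=1}^c(e_a-1)-\min_a e_a .
\]
\end{definition}

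A hypersurface point of multiplicity $e$ has $\lambda(p)=n+1-2e$. In all cases
$\lambda(p)\le n-2-c\le n-3$, and $\lambda(p)=n-3$ only for hypersurface double
points.

Our result is the following.

\begin{main}
Let $X$ be a weak Fano $n$-fold with only isolated complete intersection
singularities, and let $n\ge4$.
\begin{enumerate}
\item If $-K_X$ is $(n-3)$-positive at every $p\in\Sing(X)$, then $X$ has a
smoothing. This applies in particular if $\varepsilon(-K_X;p)>n-3$ for every
$p\in\Sing(X)$.
\item If $\varepsilon(-K_X;p)\ge n-3$ for every $p\in\Sing(X)$ and
$(-K_X)^n\ne2(n-3)^n$, then $X$ has a smoothing.
\item Suppose that $-K_X\sim rH$, where $r$ is a positive integer and $H$ is an
ample and base point free Cartier divisor. If $r\ge n-3$, then $X$ has a
smoothing. For arbitrary $r$, there is a deformation $\fX\to(\varDelta,0)$ of
$X$ such that $\lambda(q)\ge r$ for all $q\in\Sing(\fX_s)$ and $s\ne0$.
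\end{enumerate}
\end{main}

For example, a Fano 4-fold with $\Bs|-K_X|=\emptyset$ has a smoothing. The last
assertion of (3) bounds the remaining singularities in terms of $n-r$ only:
their embedding codimension is at most $n-r-2$, and the hypersurface points have
multiplicity at most $(n-r+1)/2$. The method also applies when $-K_X$ is not
nef. For $n=3$ it removes both nefness and terminality from the theorem of
Namikawa and Takagi (Theorem~\ref{nonnef}).

Some condition on $-K_X$ is necessary: for odd $n\ge5$, the bound $n-3$ in (2)
cannot be replaced by $(n-3)/2$ (Example~\ref{product}). We do not know the best
constant, and we do not decide whether every Fano 4-fold with such singularities
has a smoothing.

Following Namikawa and Steenbrink \cite{NS} and the papers \cite{FL}, \cite{Te},
we compare the obstruction with logarithmic forms on a resolution and apply a
vanishing theorem. At a $1$-rational point the obstruction class does not extend
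to the resolution as a logarithmic class. The new step is an explicit cocycle
which shows that it extends with a pole of order $\lambda(p)$
(Proposition~\ref{cocycle}). The positivity of $-K_X$ at $p$ compensates for
this pole.

\begin{notation}
$\Omega^1_X$ is the sheaf of K\"ahler differentials and $\Def(X)$ is the
Kuranishi space. For $p\in\Sing(X)$, $\fm_p$ is the ideal of $p$ and
$T^1_p=\Ext^1(\Omega^1_{X,p},\cO_{X,p})$. We write $V$ for a sufficiently small
affine neighborhood of $p$, and $V^\circ=V\setminus\{p\}$. We always assume that
$V^\circ$ is smooth and that the line bundles in question are trivialized on
$V$.
\end{notation}

\section{Proof of (1) of Main Theorem}

We need two known theorems.

\begin{theorem}[Friedman {\cite[Theorem 3.17]{Fr}}]\label{unob}
If $X$ is a weak Fano $n$-fold with only isolated complete intersection
singularities, then $\Def(X)$ is smooth.
\end{theorem}

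\begin{theorem}[{\cite[Theorem 6.2]{EV}, \cite[Theorem 2.1.1]{AMPW}}]\label{van}
Let $Y$ be a smooth projective $n$-fold, $D$ a reduced simple normal crossing
divisor, $M$ a Cartier divisor, and $F$ a $\Q$-divisor supported on $D$. If
$M-F$ is ample, then
\[
H^{n-2}\bigl(Y,\Omega^1_Y(\log D)(\lfloor F\rfloor-M)\bigr)=0 .
\]
\end{theorem}

In \cite{AMPW} this appears in the Serre dual form
$H^2(Y,\Omega^{n-1}_Y(\log D)(\lceil M-F\rceil-D))=0$.

Fix $p\in\Sing(X)$ and a Cartier divisor $L$ on $X$. Restriction to $p$ gives a
map
\[
\kappa_{p,L}:\Ext^1(\Omega^1_X,\cO_X(K_X+L))\longrightarrow T^1_p/\fm_pT^1_p .
\]
We set $\kappa_p=\kappa_{p,-K_X}$.

\begin{lemma}\label{total}
Let $\fX\to(B,0)$ be a deformation of $X$ over a smooth base whose
Kodaira--Spencer map is surjective. If $\kappa_p$ is surjective, then $\fX$ is
smooth at $p$. If this holds for all $p\in\Sing(X)$, then $X$ has a smoothing.
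\end{lemma}

\begin{proof}
Near $p$, the space $\fX$ is defined in $\C^{n+c}\times B$ by equations
$F_a(x,s)$ with $F_a(x,0)=f_a$. We have $T^1_p/\fm_pT^1_p=\C^c$, and the
composite $T_0B\to\C^c$ is the matrix $(\partial F_a/\partial s_i)(0,0)$. If it
has rank $c$, then $\fX$ is smooth at $p$.

If this holds for all $p$, then $\fX$ is smooth after shrinking $B$. The points
of $B$ with singular fiber form a closed analytic set, which has measure zero by
Sard's theorem. We pull $\fX$ back by a map $(\varDelta,0)\to(B,0)$ which sends
$\varDelta\setminus\{0\}$ to the complement of this set.
\end{proof}

Since $n\ge3$, we have
$H^{n-2}(V^\circ,\Omega^1_X)\simeq H^{n-1}_p(\Omega^1_X)$. Let $S_p$ be the
socle of this module, that is, the subspace annihilated by $\fm_p$. We call
$\eta\in S_p$ \emph{$L$-global} if it is the restriction of a class in
$H^{n-2}(X\setminus\{p\},\Omega^1_X(-L))$.

\begin{lemma}\label{dual}
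The map $\kappa_{p,L}$ is surjective if and only if $0$ is the only $L$-global
element of $S_p$.
\end{lemma}

\begin{proof}
By Serre duality and local duality, the dual of
$\Ext^1(\Omega^1_X(-L),\omega_X)\to T^1_p$ is the second map in the exact
sequence
\[
H^{n-2}(X\setminus\{p\},\Omega^1_X(-L))\to H^{n-1}_p(\Omega^1_X)\to
H^{n-1}(X,\Omega^1_X(-L)).
\]
The dual of the quotient $T^1_p/\fm_pT^1_p$ is the subspace $S_p$.
\end{proof}

In what follows, $\pi:Y\to X$ is a projective birational morphism from a smooth
variety such that $\fm_p\cO_Y=\cO_Y(-Z)$ for a divisor $Z$, and $D$ is a reduced
simple normal crossing divisor containing $\Supp Z$. The next proposition is the
key to the paper.

\begin{proposition}\label{cocycle}
For every $\eta\in S_p$, the class
$\pi^*\eta\in H^{n-2}(\pi^{-1}(V^\circ),\Omega^1_Y(\log D))$ is the restriction
of a class in
\[
H^{n-2}\bigl(\pi^{-1}(V),\Omega^1_Y(\log D)(\lambda(p)Z)\bigr).
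\]
\end{proposition}

\begin{proof}
Let $(R,\fm)$ be the local ring at $p$. Take a presentation as in
Definition~\ref{lambda} which computes $\lambda(p)$, and set
$d=\sum_a(e_a-1)$. The conormal sequence
\[
0\to\bigoplus_{a=1}^cR\,df_a\to\Omega^1_P\otimes R\to\Omega^1_R\to0
\]
gives a map $\partial:H^{n-1}_\fm(\Omega^1_R)\to\bigoplus_aH^n_\fm(R)\,df_a$. It
is injective because $H^{n-1}_\fm(R)=0$. As $R$ is Gorenstein, the socle of the
target has dimension $c$. We construct cocycles which $\partial$ sends to a basis
of this socle.

Choose regular parameters $y_1,\dots,y_n,z_1,\dots,z_c$ of $P$ such that
$(y)=(y_1,\dots,y_n)R$ is a reduction of $\fm$. This means that
$(y)\fm^k=\fm^{k+1}$ for some $k$, and it holds for a general choice. Write
\[
f_a=\sum_{j=1}^n u_{aj}y_j+\sum_{b=1}^c v_{ab}z_b,
\qquad u_{aj},\,v_{ab}\in\fn^{e_a-1},
\]
and set $g=\det(v_{ab})\in\fm^d$. Then $g$ generates the socle of the Artinian
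complete intersection $R/(y)$ \cite[Section 2.3]{BH}. Hence
$[g/(y_1\cdots y_n)]$ generates the socle of $H^n_\fm(R)$.

In $R$ we have $\sum_bv_{ab}z_b=-\sum_ju_{aj}y_j$. By Cramer's rule, $gz_b$ is a
linear combination of the $y_j$ whose coefficients are, up to sign,
$c\times c$ minors of the matrix $(u\,|\,v)$. These minors lie in $\fm^d$.
Therefore $g\fm\subset(y)\fm^d$. The coefficients of $df_a$ lie in
$\fm^{e_a-1}$, so we can write
\begin{equation}\label{rel}
g\,df_a=\sum_{j=1}^ny_j\theta_{aj},
\qquad\theta_{aj}\in\fm^{d+e_a-2}(\Omega^1_P\otimes R).
\end{equation}

We shrink $V$ so that all these data and identities are defined on $V$. The sets
$V_j=\{y_j\ne0\}$ cover $V^\circ$. Consider the \v Cech $(n-2)$-cochain whose
component on $\bigcap_{i\ne j}V_i$ is
\begin{equation}\label{coch}
(-1)^{j-1}\,\frac{\theta_{aj}}{\prod_{i\ne j}y_i}.
\end{equation}
By \eqref{rel} its coboundary is $g\,df_a/(y_1\cdots y_n)$. So its image in
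$\Omega^1_X$ is a cocycle, and the class $\eta_a$ of this cocycle satisfies
$\partial\eta_a=\pm[g/(y_1\cdots y_n)]\,df_a$. It follows that
$\eta_1,\dots,\eta_c$ is a basis of $S_p$.

Since $(y)$ is a reduction of $\fm$, the functions $\pi^*y_j$ generate
$\cO_Y(-Z)$ on $\pi^{-1}(V)$. Let $Y_j\subset\pi^{-1}(V)$ be the open set where
$\pi^*y_j$ is a generator. The $Y_j$ cover $\pi^{-1}(V)$, and
$Y_j\setminus\Supp Z=\pi^{-1}(V_j)$. If $x\in\fm_p$, then locally $\pi^*x=hw$,
where $w$ is a monomial equation of $Z$. Thus $\pi^*dx=w(dh+h\,dw/w)$ is a
section of $\Omega^1_Y(\log D)(-Z)$. Consequently $\pi^*\theta_{aj}$ is a section
of $\Omega^1_Y(\log D)(-(d+e_a-1)Z)$, and the pull-back of \eqref{coch} is a
section of
\[
\Omega^1_Y(\log D)\bigl((n-d-e_a)Z\bigr)\subset\Omega^1_Y(\log D)(\lambda(p)Z)
\]
on $\bigcap_{i\ne j}Y_i$. The cocycle condition holds on a dense open set, hence
everywhere. This cocycle extends $\pi^*\eta_a$.
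\end{proof}

\begin{definition}
An \emph{$L$-model} is a triple $(\pi,D,F)$, with $\pi$ and $D$ as above, where
$F$ is an effective $\Q$-divisor supported on $D$ and $\pi^*L-F$ is ample. We set
$\cK=\Omega^1_Y(\log D)(\lfloor F\rfloor)$. Note that $\Omega^1_Y\subset\cK$.
\end{definition}

\begin{lemma}\label{glue}
Let $(\pi,D,F)$ be an $L$-model and let $\eta\in S_p$ be $L$-global. If the class
$\pi^*\eta\in H^{n-2}(\pi^{-1}(V^\circ),\cK)$ extends to $\pi^{-1}(V)$, then this
class is zero. In particular it is zero if $F\ge\lambda(p)Z$.
\end{lemma}

\begin{proof}
Let $\beta\in H^{n-2}(X\setminus\{p\},\Omega^1_X(-L))$ restrict to $\eta$. Then
$\pi^*\beta$ is a class on $Y\setminus\Supp Z$ with values in $\cK(-\pi^*L)$. It
agrees on $\pi^{-1}(V^\circ)$ with the given extension. By the Mayer--Vietoris
sequence, both come from $H^{n-2}(Y,\cK(-\pi^*L))$, which vanishes by
Theorem~\ref{van}. If $F\ge\lambda(p)Z$, then $\lfloor F\rfloor\ge\lambda(p)Z$,
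and Proposition~\ref{cocycle} provides the extension.
\end{proof}

\begin{lemma}\label{model}
Assume that $L$ is $t$-positive at $p$. Let $B_0$ be the common zero locus in the
definition, and $B=B_0\cup\Sing(X)$. Then there is an $L$-model such that
$F\ge tZ$, $D=\pi^{-1}(B)$, and $\pi$ is an isomorphism over $X\setminus B$.
\end{lemma}

\begin{proof}
Let $\mathfrak b\subset\fm_p^{\lceil mt\rceil}$ be the base ideal of the given
sections of $m(L-A)$. Take a log resolution $\pi$ of $\mathfrak b\,\fm_p$ which
is a composite of blow-ups with centers over $B$, and for which $D=\pi^{-1}(B)$
is a simple normal crossing divisor. There is an effective divisor $E$ supported
on $D$ such that $-E$ is $\pi$-ample. Write $\mathfrak b\cO_Y=\cO_Y(-G)$. Then
$G\ge mtZ$, and $\pi^*(L-A)-G/m$ is nef. For a small rational $\delta>0$ the
divisor $\pi^*A-\delta E$ is ample. We take $F=G/m+\delta E$.
\end{proof}

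\begin{theorem}\label{first}
If $L$ is $t$-positive at $p$ for some $t\ge\lambda(p)$, then $\kappa_{p,L}$ is
surjective.
\end{theorem}

\begin{proof}
Let $\eta\in S_p$ be $L$-global, and take the model of Lemma~\ref{model}. We may
assume that $\dim(B\cap V)\le1$. By Lemma~\ref{glue}, $\pi^*\eta$ vanishes in
$H^{n-2}(\pi^{-1}(V^\circ),\cK)$. Over $V\setminus B$ the map $\pi$ is an
isomorphism and $\cK=\Omega^1_X$. So $\eta$ lies in the kernel of the second map
of the exact sequence
\[
H^{n-2}_{B\cap V^\circ}(V^\circ,\Omega^1_X)\to H^{n-2}(V^\circ,\Omega^1_X)\to
H^{n-2}(V\setminus B,\Omega^1_X).
\]
The first term is zero, because $V^\circ$ is smooth and $B\cap V^\circ$ has
codimension at least $n-1$. Hence $\eta=0$, and Lemma~\ref{dual} applies.
\end{proof}

We recall from \cite[Section 5.1]{La} that $\varepsilon(L;p)$ is the largest $t$
for which $\pi^*L-tZ$ is nef, and that $(\pi^*L-tZ)^n=L^n-t^n\mult_pX$.

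\begin{lemma}\label{sesh}
Let $L$ be semiample and big, and let $t$ be rational with
$0\le t<\varepsilon(L;p)$. Then $L$ is $t$-positive at $p$, and the common zero
locus $B_0$ can be chosen so that $B_0\cap V^\circ=\emptyset$.
\end{lemma}

\begin{proof}
Let $\varphi:X\to\bar X$ be the birational contraction defined by a multiple of
$L$, so that $L\sim_\Q\varphi^*\bar L$ with $\bar L$ ample. No curve through $p$
is contracted, so $\varphi$ is an isomorphism over a neighborhood of
$\varphi(p)$. Take a rational $t'$ with $t<t'<\varepsilon(L;p)$. On the blow-up
of $\bar X$ at $\varphi(p)$, the pull-back of $\bar L$ minus $t'$ times the
exceptional divisor is ample. So for large divisible $m$, the sections of
$\fm_p^{mt'}\cdot\cO_X(mL)$ have no common zero other than $p$.

Let $A_0$ be an ample Cartier divisor on $X$. For some $k>0$ the sheaf
$\varphi_*\cO_X(kL-A_0)$ is globally generated, so $kL-A_0$ has a section which
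does not vanish at $p$. Multiplying by it, we obtain sections of
$\fm_p^{mt'}\cdot\cO_X((m+k)L-A_0)$ for which $p$ is an isolated common zero. For
large $m$ we have $mt'\ge(m+k)t$, and we take $A=A_0/(m+k)$.
\end{proof}

\begin{proof}[Proof of (1) of Main Theorem]
Since $\lambda(p)\le n-3$, every $\kappa_p$ is surjective by
Theorem~\ref{first}. By Theorem~\ref{unob}, Lemma~\ref{total} applies to the
Kuranishi family, so $X$ has a smoothing. The divisor $-K_X$ is semiample by the
base point free theorem, so the second assertion follows from Lemma~\ref{sesh}.
\end{proof}

The same argument gives a theorem in which $-K_X$ need not be nef and the
singularities need not be canonical. For ample $-K_X$, its first assertion is due
to Tenie \cite{Te}.

\begin{theorem}\label{nonnef}
Assume that $\dim\Bs|m(-K_X-A)|\le1$ for some ample $\Q$-divisor $A$ and some
$m>0$ with $mA$ Cartier. Then $\Def(X)$ is smooth. If moreover $n=3$, or if
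$-K_X$ is $(n-3)$-positive at every singular point, then $X$ has a smoothing.
\end{theorem}

\begin{proof}
Set $L=-K_X$ and $B=\Bs|m(L-A)|\cup\Sing(X)$. The obstruction space
$\Ext^2(\Omega^1_X,\cO_X)$ is dual to $H^{n-2}(X,\Omega^1_X(-L))$. Construct
$(\pi,D,F)$ as in Lemma~\ref{model}, with $t=0$. By Theorem~\ref{van}, any class
in the latter group pulls back to zero in $H^{n-2}(Y,\cK(-\pi^*L))$. So it
vanishes on $X\setminus B$, and comes from $H^{n-2}_B(X,\Omega^1_X(-L))$.

Now $\Omega^1_X$ is locally free at the smooth points and has projective
dimension $1$ at the singular points. Hence it has depth at least $n-1$ at every
scheme point of $B$, and this local cohomology group is zero. So $\Def(X)$ is
smooth.

By assumption $L$ is $0$-positive at every point. The second assertion now
follows from Theorem~\ref{first} and Lemma~\ref{total}.
\end{proof}

\section{Proof of (2) of Main Theorem}

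We turn to the case $\varepsilon(L;p)=\lambda(p)$, which is needed for a node on
a Fano $n$-fold of index $n-3$.

\begin{theorem}\label{border}
Let $L$ be semiample and big. If $\varepsilon(L;p)\ge\lambda(p)>0$ and
$L^n>\lambda(p)^n\mult_pX$, then $\kappa_{p,L}$ is surjective.
\end{theorem}

Here an $L$-model with $F\ge\lambda(p)Z$ still exists, but $\pi(D)$ may contain
divisors through $p$. The following lemma deals with them.

\begin{lemma}\label{push}
Let $\pi_0:Y_0\to X$ be a projective resolution which is an isomorphism over
$V^\circ$. Let $\mu:Y\to Y_0$ be a projective birational morphism with $Y$
smooth, $\pi=\pi_0\mu$, and $D=\sum D_i$ a simple normal crossing divisor on $Y$.
Suppose that $\eta\in H^{n-2}(V^\circ,\Omega^1_X)$ pulls back to zero in
$H^{n-2}(\pi^{-1}(V^\circ),\Omega^1_Y(\log D))$. Then $\eta$ extends to a class
in $H^{n-2}(\pi_0^{-1}(V),\Omega^1_{Y_0})$.
\end{lemma}

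\begin{proof}
Let $\partial_i:\cO_{D_i}[-1]\to\Omega^1_Y$ be the morphism in the derived
category given by
\begin{equation}\label{res}
0\to\Omega^1_Y\to\Omega^1_Y(\log D_i)\to\cO_{D_i}\to0 .
\end{equation}
The residue sequence of $D$ shows that
\[
\mu^*\eta=\sum_i\partial_i(\gamma_i),\qquad
\gamma_i\in H^{n-3}(D_i\cap\pi^{-1}(V^\circ),\cO_{D_i}).
\]
Let $\tau:R\mu_*\Omega^1_Y\to\Omega^1_{Y_0}$ be the Grothendieck dual of
$\mu^*:\Omega^{n-1}_{Y_0}\to R\mu_*\Omega^{n-1}_Y$. The endomorphism $\tau\mu^*$
of $\Omega^1_{Y_0}$ is the identity on a dense open set, hence everywhere. So
$\eta=\sum_ig_i(\gamma_i)$, where
\[
g_i=\tau\circ R\mu_*(\partial_i):R\mu_*\cO_{D_i}[-1]\to\Omega^1_{Y_0}.
\]
We show that each $g_i(\gamma_i)$ extends. We may assume that $D_i$ meets
$\pi^{-1}(V^\circ)$.

Suppose that $D_i$ is $\mu$-exceptional. Dualizing \eqref{res} into $\omega_Y$
gives
\[
0\to\Omega^{n-1}_Y(\log D_i)(-D_i)\to\Omega^{n-1}_Y\to\omega_{D_i}\to0,
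\]
whose first term consists of the forms which restrict to zero on $D_i$. The dual
of $g_i$ corresponds by adjunction to the composite
$\mu^*\Omega^{n-1}_{Y_0}\to\Omega^{n-1}_Y\to\omega_{D_i}$. This is zero because
$\dim\mu(D_i)\le n-2$. Thus $g_i=0$.

Suppose that $D_i$ is not $\mu$-exceptional. Then $\pi$ maps $D_i$ birationally
onto its image, and $R^1\pi_*\omega_{D_i}=0$ by the Grauert--Riemenschneider
theorem. By duality, $H^{n-2}_{D_i\cap\pi^{-1}(p)}(D_i,\cO_{D_i})=0$. So
$\gamma_i$ extends to $D_i\cap\pi^{-1}(V)$, and $g_i$ sends this extension to an
extension of $g_i(\gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}]
Set $\lambda=\lambda(p)$, and let $\eta\in S_p$ be $L$-global. By
Lemmas~\ref{sesh} and \ref{model} with $t=0$, there is an $L$-model
$(\pi_0:Y_0\to X,\,D_0,\,F_0)$ such that $\pi_0$ is an isomorphism over $V^\circ$
and $D_0\cap\pi_0^{-1}(V^\circ)=\emptyset$.

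We construct a second model. Write $\fm_p\cO_{Y_0}=\cO_{Y_0}(-Z_0)$. By
assumption $N=\pi_0^*L-\lambda Z_0$ is nef and $N^n>0$. By Kodaira's lemma there
is a projective birational morphism $\mu:Y\to Y_0$, with $Y$ smooth, such that
$\mu^*N\sim_\Q A+G$. Here $A$ is ample, $G$ is effective, and $D=\Supp(G+Z)$ has
simple normal crossings, where $Z=\mu^*Z_0$. Set $\pi=\pi_0\mu$ and
$F=\lambda Z+\delta G$ for a small rational $\delta>0$. Then
\[
\pi^*L-F\sim_\Q(1-\delta)\mu^*N+\delta A
\]
is ample, and $\lfloor F\rfloor=\lambda Z$.

By Lemma~\ref{glue} for $(\pi,D,F)$, the class $\pi^*\eta$ vanishes in
$H^{n-2}(\pi^{-1}(V^\circ),\Omega^1_Y(\log D))$. By Lemma~\ref{push}, $\eta$
extends to $H^{n-2}(\pi_0^{-1}(V),\Omega^1_{Y_0})$. Now Lemma~\ref{glue} applies
to $(\pi_0,D_0,F_0)$ and gives $\eta=0$. We conclude by Lemma~\ref{dual}.
\end{proof}

\begin{proof}[Proof of (2) of Main Theorem]
Let $p\in\Sing(X)$. If $\lambda(p)\le n-4$, then $\kappa_p$ is surjective by
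Lemma~\ref{sesh} and Theorem~\ref{first} with $t=n-4$. Otherwise
$\lambda(p)=n-3>0$ and $\mult_pX=2$. Since $-\pi^*K_X-(n-3)Z$ is nef, we have
$(-K_X)^n\ge2(n-3)^n$, and equality is excluded by assumption. So $\kappa_p$ is
surjective by Theorem~\ref{border}. Theorem~\ref{unob} and Lemma~\ref{total} give
a smoothing.
\end{proof}

\section{Proof of (3) of Main Theorem}

\begin{proof}[Proof of (3) of Main Theorem]
The morphism defined by $|H|$ is finite. So for any curve $C$ through a point
$p$, some member of $|H|$ passes through $p$ and does not contain $C$. Hence
$\varepsilon(-K_X;p)\ge r$.

Suppose that $r\ge n-3$ and that $X$ is singular. By (2) we may assume that
$r^nH^n=2(n-3)^n$. Choosing $n+1$ general sections of $H$, we obtain a finite
morphism $X\to\PP^n$ of degree $H^n$. It is flat because $X$ is Cohen--Macaulay,
and it is not an isomorphism. Hence $H^n=2$, and $X$ is a double cover
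$w^2=h(x)$ of $\PP^n$. Let $h'$ be a general form of the same degree as $h$. Then
$w^2=h+sh'$ is a smoothing of $X$.

Now let $r$ be arbitrary, and let $\fX\to\Def(X)$ be a small representative of
the Kuranishi family. Its base is smooth, and it is versal at every point
\cite{Fl}. We have $H^i(X,\cO_X)=H^i(X,\cO_X(H))=0$ for $i>0$. So $H$ extends
uniquely to the family, and its sections extend as well. Thus each fiber $\fX_s$
has only isolated complete intersection singularities, and
$-K_{\fX_s}\sim rH_s$ with $H_s$ ample and base point free. Taking $A=H_s$ and
products of $r-1$ sections of $H_s$ vanishing at $q$, we see that $-K_{\fX_s}$ is
$(r-1)$-positive at every point $q$.

Let $\Sigma\subset\fX$ be the set of points which are singular in their fibers.
It is a closed analytic set, finite over $\Def(X)$. Let $\Sigma'$ be the union of
those components of $\Sigma$ which are not contained in $\Sing(\fX)$. By Sard's
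theorem, the image of $\Sigma'$ is a proper closed analytic subset of $\Def(X)$.

Let $s$ lie outside this image, and let $q\in\Sing(\fX_s)$. Then $\fX$ is
singular at $q$. By Lemma~\ref{total}, the map $\kappa_q$ of $\fX_s$ is not
surjective. By Theorem~\ref{first}, $\lambda(q)>r-1$. We finish by pulling $\fX$
back by a map $(\varDelta,0)\to(\Def(X),0)$ which sends
$\varDelta\setminus\{0\}$ outside the image of $\Sigma'$.
\end{proof}

The first example shows that the bounds in Theorems~\ref{first} and \ref{border}
are sharp for general $L$.

\begin{example}
Let $n\ge4$, let $X\subset\PP^{n+1}$ be the cone over a smooth quadric, and let
$p$ be its vertex. Take $L$ with $\cO_X(L)=\cO_X(n-3)$. Then
$\varepsilon(L;p)=n-3=\lambda(p)$, so $L$ is $t$-positive at $p$ for all
$t<\lambda(p)$. Moreover $L^n=\lambda(p)^n\mult_pX$. We have
$\cO_X(K_X+L)=\cO_X(-3)$, and both outer terms of the exact sequence
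\[
H^0(X,\cO_X(-1))\to\Ext^1(\Omega^1_X,\cO_X(-3))\to H^1(X,T_{\PP^{n+1}}(-3)|_X)
\]
vanish, the second by the Euler sequence. So $\kappa_{p,L}=0$.
\end{example}

The second example shows that a bound which grows linearly in $n$ is needed also
for $L=-K_X$. It is the construction of H\"oring and Voisin
\cite[Example 2.12]{HV}, with del Pezzo manifolds of higher dimension in place of
surfaces.

\begin{example}\label{product}
Let $k\ge3$, and let $M$ and $M'$ be smooth sextics in $\PP(1^k,2,3)$. They have
dimension $k$, and $\omega_M=\cO_M(1-k)$. The coordinates $x_1,\dots,x_k$ of
weight $1$ have a single common zero $o$ on $M$, and they are local coordinates
there. Define $x'_j$ and $o'$ on $M'$ in the same way. Set $W=M\times M'$ and
$H=\cO(1,1)$, and let
\[
X=\Bigl\{\sum a_{ij}x_ix'_j=0\Bigr\}\subset W
\]
be a general member of $|H|$. It is smooth outside
$\Bs|H|=(\{o\}\times M')\cup(M\times\{o'\})$ by Bertini's theorem. As $(a_{ij})$
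is invertible, its only singular point on $\Bs|H|$ is an ordinary double point at
$p=(o,o')$. So $X$ is a Fano $n$-fold with $n=2k-1$ and $-K_X\sim(k-2)H|_X$.

On any curve through $p$, some $x_i$ or $x'_j$ does not vanish identically. Hence
\[
\varepsilon(-K_X;p)\ge k-2=(n-3)/2 .
\]

We claim that $X$ has no smoothing. Consider the exact sequence
\[
H^0(X,H|_X)\to\Ext^1(\Omega^1_X,\cO_X)\to H^1(X,T_W|_X).
\]
The first term is spanned by the $x_ix'_j$, since $H^1(W,\cO_W)=0$. By the
Akizuki--Nakano theorem,
\[
H^2(W,T_W(-H))=H^2(W,\Omega^{2k-1}_W((k-2)H))=0 .
\]
So the last term is a quotient of $H^1(W,T_W)=H^1(M,T_M)\oplus H^1(M',T_{M'})$.
By the Euler sequence, this space comes from varying the two sextics.

Therefore the family obtained by varying $M$, $M'$ and $(a_{ij})$ has a smooth
base and a surjective Kodaira--Spencer map. Every small deformation of $X$ is a
member of this family, and so has an ordinary double point.
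\end{example}

\end{document}
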